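# Maximal Subgroups of Lie Groups and the Finite Maximal Subgroups of the Classical Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper has two parts. In the first, we give necessary and sufficient conditions for a closed subgroup of an arbitrary Lie group to be maximal. For compact groups, the result is a parametrization of the conjugacy classes of maximal subgroups in terms of finite groups and almost simple groups. In the second, we treat the finite maximal subgroups of $SU(n)$, $SO(n)$ and $Sp(n)$. We characterize them for all $n$ outside a set with $x^{o(1)}$ elements up to $x$, and list them explicitly for all $n$ outside a set with $O(\sqrt x)$ elements up to $x$. For every $n$, we determine the number of conjugacy classes of maximal subgroups up to an error $O(n^{2/3})$, and this exponent is optimal.

*Mathematics Subject Classification:* 22E15, 20E28, 20C33.

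*Keywords:* Lie groups, compact groups, maximal subgroups, quasisimple groups.

## 1. Introduction

The problem of finding the maximal closed subgroups of a Lie group goes back to Lie's study of primitive actions. Dynkin [Dy] settled the connected case for the classical groups, and Golubitsky [Go] and Komrakov [Ko], among others, extended the theory to disconnected subgroups. Antoneli, Forger and Gaviria [AFG] allowed the ambient group to be disconnected as well. They divided the maximal subgroups into three types, gave a reduction to simple groups in the reductive case, and tabulated the non-discrete maximal subgroups of the compact classical groups.

Two things remain to be done. The reduction does not cover general Lie groups, and some of its statements need correction (Examples 3.5). The finite maximal subgroups are also left undetermined. The strongest general result about them known to us is due to Guralnick, Larsen and Manack [GLM]: the number $\mathcal N(G)$ of conjugacy classes of maximal subgroups of a compact simple Lie group of rank $r$ is $O(r)$.

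The first part of this paper (Sections 2–3) removes all hypotheses on the ambient group. Theorem 3.3 shows that a maximal subgroup not containing the connected one-component is of one of five types, and gives an exact maximality criterion for each. Only two of these types occur in compact groups, and we parametrize their conjugacy classes. The constructions are adapted from those of Aschbacher and Scott [AS] and Kovács [Kv] for finite groups.

The second part (Sections 4–7) concerns the compact classical groups and uses the classification of finite simple groups. Theorem 6.1 is an analogue of Dynkin's theorem for finite subgroups, valid outside a set of dimensions of subpolynomial growth. Theorem 6.2 derives an explicit table. Theorem 7.1 replaces the bound $O(r)$ by an asymptotic formula for all $n$; for example,
$$\mathcal N(SU(n))=n/2+O(n^{2/3}).$$

The second part follows the scheme of Aschbacher [As] and Liebeck and Seitz [LSe], and much is known about the possible obstructions to maximality. Imprimitive modules are studied in [DjM, HHM], tensor products and squares in [MT, MMT], and finite overgroups in [Sa, Se]. Proposition 5.3 on alternating groups is essentially contained in [DjM, Hu]; we include a short proof. Magaard, Röhrle and Testerman [MRT] proved that tensor constructions on a module for a finite classical group are reducible if the module is "$Q$-linear large", and they expected this hypothesis to be unnecessary for large fields. Proposition 5.2 confirms their expectation for complex modules in bounded rank, and includes the exceptional groups. Like theirs, our argument restricts to the unipotent radical of a parabolic subgroup.

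We do not obtain a list of the finite maximal subgroups for every $n$. Remark 6.3 says what is missing.

## 2. General setup and basic definitions

Lie groups are second countable and may have infinitely many components. We write $G_0$ for the connected one-component of $G$, $\mathfrak g$ for its Lie algebra, and $\Gamma=G/G_0$. A *maximal subgroup* is one that is maximal among the proper closed subgroups. For a closed subgroup $M$ with Lie algebra $\mathfrak m$, put $M_1=M\cap G_0$.

The maximal subgroups containing $G_0$ are the inverse images of those of $\Gamma$; this is the *trivial type* of [AFG]. Every other maximal subgroup satisfies $G=G_0M$. The *core* of $M$ is the largest normal subgroup of $G$ contained in $M$. It is closed, and dividing by it does not affect maximality.

**Lemma 2.1.** *Let $M$ be maximal with trivial core, and let $N\neq1$ be a closed normal subgroup of $G$.*

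(a) *$NM$ is dense in $G$.*

(b) *A closed subgroup of $M$ normalized by $M$ and $N$ is trivial.*

(c) *An $M$-invariant subalgebra not contained in $\mathfrak m$ is $G$-invariant.*

*Proof.* The closure of $NM$, and the normalizers of the subgroup in (b) and of the subalgebra in (c), are closed subgroups properly containing $M$. ∎

**Lemma 2.2.** *Let $T$ be a centerfree connected simple Lie group. Every finite subgroup $L$ of $\mathrm{Aut}(T)$ normalizes a non-trivial proper closed subgroup of $T$. Consequently, if $T\subset X\subset\mathrm{Aut}(T)$, every maximal subgroup of $X$ meets $T$ non-trivially.*

*Proof.* If $T$ is non-compact, $L$ fixes a point of the symmetric space and so normalizes a maximal compact subgroup. Let $T$ be compact. If $L\cap T\ne1$, take $L\cap T$, and if $L=1$, take a maximal torus. Otherwise $L$ embeds in $\mathrm{Out}(T)\subset S_3$ and has a normal subgroup of prime order. Its fixed point group in $T$ is proper and has positive dimension [BM].

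For the last assertion, a subgroup $L$ of $X$ with $L\cap T=1$ is finite. It is then properly contained in the normalizer of the subgroup just found, and this normalizer is not $X$. ∎

## 3. The five types of maximal subgroups

We begin with two constructions, under the assumption that
$$G_0=T_1\times\dots\times T_s\ \subset\ G\ \subset\ \mathrm{Aut}(G_0),\tag{1}$$
where the $T_i$ are centerfree connected simple Lie groups.

Let $G^i=N_G(T_i)$, let $\varphi_i:G^i\to\mathrm{Aut}(T_i)$ be the natural map, and let $X_i\supset T_i$ be its image. Fix $i$ and let $\mathcal O$ be its $\Gamma$-orbit. For $j\in\mathcal O$ choose $g_j\in G$ conjugating $T_i$ to $T_j$, with $g_i=1$. Put $c(g,j)=\varphi_i(g_{g(j)}^{-1}\,g\,g_j)$. For a closed subgroup $L\subset X_i$ with $LT_i=X_i$, define
$$W(L)=\{\,g\in G\mid c(g,j)\in L\text{ for all }j\in\mathcal O\,\}.$$

**Proposition 3.1.**

(a) *$W(L)$ is a closed subgroup with $G_0W(L)=G$ and $\varphi_i(W(L)\cap G^i)=L$. Its conjugacy class does not depend on the $g_j$, and these may be chosen in $W(L)$.*

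(b) *A subgroup $H$ that contains the $g_j$ and satisfies $\varphi_i(H\cap G^i)\subset L$ is contained in $W(L)$.*

(c) *$W(L)$ is maximal in $G$ if and only if $L$ is maximal in $X_i$. Moreover, $W(L)$ and $W(L')$ are conjugate if and only if $L$ and $L'$ are conjugate in $X_i$.*

*Proof.* We have $c(gh,j)=c(g,h(j))\,c(h,j)$, so $W(L)$ is a subgroup. For $t=\prod_j g_jt_jg_j^{-1}$ with $t_j\in T_i$, we have $c(t,j)=t_j$. Since $LT_i=X_i$, every coset $gG_0$ therefore meets $W(L)$. Also $W(L)$ contains $L\cap T_i$ and all $T_j$ with $j\notin\mathcal O$. It follows that $\varphi_i(W(L)\cap G^i)=L$.

Replacing $g_j$ by $g_jh_j$, where $\varphi_i(h_j)\in t_jL$, replaces $W(L)$ by $tW(L)t^{-1}$. If $g_jh_j\in W(L)$, we can take $t_j=1$. This proves (a). Part (b) is immediate from the definition.

For (c), note that $L\subsetneq L'$ implies $W(L)\subsetneq W(L')$, so maximality of $L$ is necessary. Conversely, let $L$ be maximal, take the $g_j$ in $W(L)$, and let $K\supset W(L)$ be closed. The closure of $\varphi_i(K\cap G^i)$ is $L$ or $X_i$. In the first case $K=W(L)$ by (b). In the second, $K\cap T_i$ is normal in $T_i$, and it is non-trivial by Lemma 2.2. Then $K$ contains every $T_j$, so $K=G$.

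Finally, conjugates of $W(L)$ are conjugates under $G_0$, and conjugates of $L$ are conjugates under $T_i$. The last assertion now follows from (a). ∎

Call a subalgebra $\mathfrak d\subset\mathfrak g$ *subdirect* if it projects onto every simple ideal. By Goursat's lemma, it is a direct sum of diagonals over the blocks of a partition $\mathcal P$ of $\{1,\dots,s\}$, and it is self-normalizing. Its $G_0$-conjugacy class is determined by its *diagonal datum*. This consists of $\mathcal P$ together with the compatible isomorphisms between the factors within each block, taken modulo inner automorphisms.

The finite group $\Gamma$ acts on the finite set of diagonal data. Call a $\Gamma$-invariant partition *minimal* if it is not the partition into singletons and has no other proper $\Gamma$-invariant refinement.

**Proposition 3.2.** *Let $\mathfrak d\neq\mathfrak g$ be subdirect. Then $N_G(\mathfrak d)$ is maximal if and only if the datum of $\mathfrak d$ is $\Gamma$-invariant and its partition is minimal. Two such maximal subgroups are conjugate if and only if their data coincide.*

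*Proof.* Invariance of the datum means that $G_0N_G(\mathfrak d)=G$, so it is necessary. Assume it holds. The subalgebras containing $\mathfrak d$ correspond to the refinements of $\mathcal P$, by projecting $\mathfrak d$ to the smaller blocks. Such a subalgebra is $N_G(\mathfrak d)$-invariant exactly when the refinement is $\Gamma$-invariant.

If $\mathcal P$ is not minimal, the normalizer of an intermediate invariant subalgebra contradicts maximality. If $\mathcal P$ is minimal, a closed overgroup of $N_G(\mathfrak d)$ has Lie algebra $\mathfrak d$ or $\mathfrak g$, so it equals $N_G(\mathfrak d)$ or $G$. Conjugacy can again be tested in $G_0$. ∎

**Theorem 3.3.** *Let $G$ be a Lie group with $G_0\ne1$, and let $M$ be a closed subgroup with trivial core. Then $M$ is maximal if and only if one of the following holds.*

1. ***Affine type.*** *$G=A\rtimes M$ with $A\cong\mathbb R^d$, $d\geq1$, and $M$ acts irreducibly on $A$ and preserves no lattice.*
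2. ***Twisted type.*** *$G=G_0\rtimes M$ with $G_0$ centerfree and semisimple. Here $M$ is a countable group of automorphisms of $G_0$, with the discrete topology. It permutes the simple factors transitively and contains a dense subgroup of $\mathrm{Inn}(G_0)$.*
3. ***Product type.*** *$G$ satisfies* (1), *and $M=W(L)$ for a maximal subgroup $L$ of some $X_i$ with $T_i\not\subset L$.*
4. ***Diagonal type.*** *$G$ satisfies* (1), *and $M=N_G(\mathfrak d)$ is maximal as in Proposition 3.2.*
5. ***Irreducible discrete type.*** *$G$ satisfies* (1), *with $s\geq2$ and all $T_i$ non-compact, and $M$ is maximal among discrete subgroups. The group $M_1$ is Zariski dense and projects densely to each $T_i$, and $NM$ is dense in $G$ for every connected closed normal subgroup $N\ne1$.*

*Proof.* We first prove sufficiency. In types 1 and 2, the closed overgroups of $M$ correspond to the closed $M$-invariant subgroups of $A$ and of $G_0$, respectively. The hypotheses leave only the two trivial ones. Types 3 and 4 are covered by Propositions 3.1 and 3.2. In type 5, the Lie algebra of a larger closed subgroup is non-zero and $M$-invariant. By Zariski density it is an ideal, and it is $G$-invariant because $G=G_0M$. Hence that subgroup contains a dense set $NM$.

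Now let $M$ be maximal.

*Step 1: $G_0$ is not semisimple.* Let $A$ be a non-trivial connected closed abelian normal subgroup of $G$ of least dimension, with Lie algebra $\mathfrak a$. Its elements of order at most 2 form a finite normal subgroup. If that subgroup were non-trivial, Lemma 2.1(a) would give $M$ finite index, and $M$ would contain $G_0$. So $A$ is a vector group.

By minimality and Lemma 2.1(a), $M$ acts irreducibly on $A$. By Lemma 2.1(b) it acts faithfully; in particular $A\cap M=1$. It suffices to prove $G=AM$, since an invariant lattice would then produce an intermediate closed subgroup. If $M_1=1$, then $G=G_0\rtimes M$, so $AM$ is closed and we are done.

Suppose $\mathfrak m\ne0$. By Clifford's theorem, $\mathfrak a$ is a faithful semisimple $\mathfrak m$-module without fixed vectors. Thus $\mathfrak m$ is reductive, and on each simple summand either a central element or the Casimir element is invertible. Hence $H^1(\mathfrak m,\mathfrak a)=0$, so all complements to $\mathfrak a$ in $\mathfrak a+\mathfrak m$ are conjugate under $A$. Since $\mathfrak a+\mathfrak m$ is $G$-invariant by Lemma 2.1(c), we obtain $G=A\,N_G(\mathfrak m)=AM$.

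It remains to exclude the case where $M_1$ is discrete and non-trivial. We use Auslander's theorem [Ra, Theorem 8.24]: if a discrete subgroup of a connected Lie group projects densely to the quotient by a connected closed solvable normal subgroup, then that quotient is solvable. As $AM_1$ is dense in $G_0$, the group $G_0$ is solvable. It acts semisimply on $A$, hence through an abelian group by Lie's theorem. So $M_1$ is abelian, and therefore so is $G_0/A$.

The abelian group $M_1$ acts trivially on $\mathfrak g/\mathfrak a$ and has no fixed vector in $\mathfrak a$. Thus $\mathfrak g=\mathfrak a\oplus\mathfrak f$, where $\mathfrak f$ is its fixed subalgebra. If $\mathfrak f=0$, then $G_0=A$ and $M_1=1$. Otherwise $\mathfrak f$ is $G$-invariant by Lemma 2.1(c), so a non-trivial closed normal subgroup centralizes $M_1$. Then $M_1=1$ by Lemma 2.1(b). Both conclusions are contradictions.

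*Step 2: $G_0$ is semisimple and $M_1=1$.* Here $G=G_0\rtimes M$, the action of $M$ is faithful, and $G_0$ has no non-trivial proper closed invariant subgroup. So $G_0$ is centerfree, its simple factors are permuted transitively, and $M\cap\mathrm{Inn}(G_0)$ is dense or trivial.

If it is trivial, $M$ is finite. By Lemma 2.2, the stabilizer of $T_1$ in $M$ then normalizes a non-trivial proper closed subgroup of $T_1$. The product of its $M$-conjugates is invariant, a contradiction. So $M$ is of twisted type.

*Step 3: $G_0$ is semisimple and $M_1\ne1$.* The centralizer of $G_0$ centralizes $M_1$, so it is trivial by Lemma 2.1(b). Hence (1) holds. Let $L_i$ be the closure of $\varphi_i(M\cap G^i)$. If $L_i\neq X_i$ for some $i$, choose the $g_j$ in $M$. Proposition 3.1 shows that $M=W(L_i)$ is of product type.

Otherwise $M_1$ projects densely to every $T_i$, and each projection of $\mathfrak m$ is an ideal. Suppose $\mathfrak m\ne0$. The product of the factors on which $\mathfrak m$ projects to zero is normal in $G$ and centralizes $M_0$, so it is trivial. Thus $\mathfrak m$ is subdirect, and $M=N_G(\mathfrak m)$ is of diagonal type.

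Finally suppose $\mathfrak m=0$. Then $s\ge2$ and $M_1$ is infinite. The one-component of its Zariski closure is normal by Lemma 2.1(c) and projects non-trivially to every factor, so it is $G_0$. If the product $N$ of the compact factors were non-trivial, $NM$ would be closed and hence equal to $G$. As $M$ is countable, $G$ would be compact and $M$ finite, which is false. The remaining conditions of type 5 follow from maximality. ∎

**Corollary 3.4.** *Let $G$ be a compact Lie group, and form the $T_i$ and $X_i$ for its image in $\mathrm{Aut}([\mathfrak g,\mathfrak g])$. The conjugacy classes of maximal subgroups of $G$ correspond bijectively to the following objects:*

- *the conjugacy classes of maximal subgroups of $\Gamma$;*
- *the conjugacy classes of maximal subgroups of $X_i$ not containing $T_i$, with one $i$ taken from each $\Gamma$-orbit;*
- *the $\Gamma$-invariant diagonal data with minimal partition.*

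*Proof.* Let $M$ be maximal and not of trivial type. Modulo its core it is of type 3 or 4, since the other types are non-compact. So the core contains the kernel of the action on $[\mathfrak g,\mathfrak g]$. Both constructions are compatible with taking inverse images, and Propositions 3.1 and 3.2 apply. ∎

**Examples 3.5.** The following subgroups do not fit the statements of [AFG, Sections 3 and 5].

(a) In $SO(3)\rtimes SO(3,\mathbb Q)$, where the second factor is discrete and acts by conjugation, the second factor is maximal of twisted type. Its intersection with $G_0$ is trivial, so it is not a maximal $\Gamma$-invariant subgroup in the sense of [AFG].

(b) A maximal lattice of $PSL_2(\mathbb R)^2$ containing the Hilbert modular group $PSL_2(\mathbb Z[\sqrt2])$ is of type 5. It comes neither from a simple factor nor from a diagonal.

(c) In the compact group $SO(3)^6\rtimes\mathbb Z_6$, with cyclic permutation of the factors, the invariant partitions with blocks of size 2 and of size 3 are both minimal. Both give maximal subgroups, whereas [AFG] admits only the smaller block size.

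## 4. Finite subgroups of the classical groups

From now on, $G$ is $SU(n)$, $SO(n)$ or $Sp(n)$, acting on $V=\mathbb C^n$, with center $Z$ and $n\geq9$. As in [AFG], $n$ is even for $Sp(n)$. In the last two cases $G$ commutes with an antilinear map $\tau$ of square $\pm1$.

A subgroup of $G$ is *imprimitive* if it permutes the summands of a non-trivial orthogonal decomposition of $V$, where the summands must be $\tau$-stable if $G\neq SU(n)$. Otherwise it is *primitive*. Let $B_n\subset SO(n)$ be the group of signed permutation matrices of determinant 1.

For an irreducible finite quasisimple group $S\subset U(n)$, let $G(S)$ be the smallest classical group containing it; this is determined by the Frobenius–Schur indicator. Let $\hat S$ be the universal cover of $S$, and $d(S)$ the least degree of a non-trivial complex representation of $\hat S$.

The first lemma is the compact form of a standard reduction [As, LSe].

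**Lemma 4.1.** *A finite maximal subgroup $M$ of $G$ is one of the following:*

(a) *a conjugate of $B_n$, with $G=SO(n)$;*

(b) *a* Clifford group*, that is, the normalizer of an irreducible group $N\supset Z$ with $N/Z$ elementary abelian of order $n^2$; here $n=\ell^f$ with $\ell$ prime, and $\ell=2$ unless $G=SU(n)$;*

(c) *$N_G(S)$, with $S$ quasisimple and irreducible and $G=G(S)$.*

*A finite subgroup lying in no proper closed subgroup of positive dimension is contained in a finite maximal subgroup.*

*Proof.* The group $M$ properly contains $Z$ and normalizes no subalgebra other than $0$ and $\mathfrak g$. Let $N/Z$ be a minimal normal subgroup of $M/Z$. Then $M=N_G(N)$, and $N$ has zero centralizer in $\mathfrak g$. Thus either $N$ is irreducible, or $G\ne SU(n)$ and $V$ is a sum of several inequivalent $\tau$-stable irreducible $N$-modules. In the latter case the subalgebra preserving all summands must vanish, which gives (a).

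Let $N$ be irreducible. If $N/Z$ is abelian, the commutator is a non-degenerate alternating pairing on it with values in $Z$, which gives (b). Otherwise $[N,N]$ is a central product of quasisimple groups, and $V$ is the corresponding tensor product. There is only one factor, since $M$ would otherwise normalize the sum of the classical algebras of the factors. Also $G=G(S)$, because $M$ normalizes the Lie algebra of $G(S)$.

For the last assertion, consider any finite overgroup of the given subgroup. By Jordan's theorem it has an abelian normal subgroup of index bounded in terms of $n$. The centralizer of that subgroup in $\mathfrak g$ is $\mathfrak g$ or $0$. So the subgroup is central or, as above, consists of diagonal sign matrices. The orders of the finite overgroups are therefore bounded. ∎

Write $\mathbb S_\mu$ for the Schur functor of a partition $\mu$. A tensor is *traceless* if all its contractions vanish.

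**Lemma 4.2.** *For every $C$ there are $d_0$ and $e_0$ with the following property. Let $S$ be irreducible and quasisimple, with $G=G(S)$, $d=d(S)\ge d_0$ and $n\le d^C$. Suppose $M=N_G(S)$ is primitive and lies in a proper closed subgroup $H$ of positive dimension. Then $V$, as an $\hat S$-module, has one of two forms:*

(a) *$V=U_1\otimes U_2$, with $U_1,U_2$ non-trivial and irreducible;*

(b) *for some non-trivial irreducible $U$, the module $V$ is the traceless part of $\mathbb S_\mu U$ if $U\cong U^*$, or of $\mathbb S_\mu U\otimes\mathbb S_\nu U^*$ if $U\not\cong U^*$; the number $e$ of tensor factors satisfies $2\le e\le e_0$.*

*In both cases $n\ge d^2/3$.*

*Proof.* The isotypic components of $V$ under $H_0$ are permuted by $M$, and by $\tau$ when it is present. By primitivity there is either one component or a pair exchanged by $\tau$. A pair is impossible, since $S$ is perfect and irreducible. If the multiplicity in the single component exceeds one, we obtain (a).

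So let $H_0$ be irreducible, hence semisimple. It has at most $\log_2n<d$ simple factors, so $S$ normalizes each of them. If there are several, we again obtain (a).

Let $H_0$ be simple. Since $S$ is perfect, it acts on $H_0$ by inner automorphisms, so $S\subset H_0$. Thus $\dim H_0\ge d$, and $H_0$ is classical of large rank $r$. Its natural module $U$ is an $\hat S$-module of dimension at least $d$.

Let $\sum a_i\omega_i$ be the highest weight of $V$. By Weyl's formula, $\dim V$ increases with each $a_i$ and is at least $\binom{r+a_i}{a_i}$. A fundamental module has dimension greater than $(\dim U)^C$ unless it is a constituent of a bounded exterior power of $U$ or $U^*$. So $V$ is a traceless tensor module of bounded degree $e$.

In particular, $V$ extends to the full isometry group of $U$, in which only scalars act on $V$ as scalars. By Schur's lemma, the centralizer of $\hat S$ in that group is scalar, so $U$ is irreducible. Now repeat the highest weight argument for the smallest classical group on $U$ containing $\hat S$. This gives the form stated in (b).

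If $e=1$, then $H_0$ is a classical group on $V$ containing $S$, so $H_0=G$. Hence $e\ge2$, and $n\ge\binom{\dim U}2-1$. ∎

## 5. Representations of quasisimple groups

We use the following published facts. The rank of a group of Lie type is that of the underlying algebraic group.

**(D1)** [LaS] A non-trivial projective representation of a group of Lie type of rank $r$ over $\mathbb F_q$, in characteristic not dividing $q$, has degree at least $cq^r$, with $c>0$ absolute. For the Suzuki groups the bound is $cq^{3/2}$. For large $q$, the bounds for $SL_2(q)$ and $SL_3(q)$ are $(q-1)/2$ and $q^2-1$.

**(D2)** [Lu] For a fixed Lie type, the character degrees are the values of finitely many polynomials in $q$, or in $\sqrt q$ for the Suzuki and Ree groups.

**(D3)** [LS1, LS2] Fix $\delta>0$. Quasisimple groups of a fixed Lie type with Coxeter number $h$ have $O(x^{2/h+\delta})$ irreducible characters of degree at most $x$. Those of sufficiently large rank, and the alternating groups, have $O(x^\delta)$. The bounds are uniform over the groups.

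**(D4)** [Rs] Say that an irreducible $A_m$-module has *level* $l$ if it occurs in a Specht module $V_\lambda$ with $\lambda_1=m-l$, where $l$ is least possible. Fix $k$ and let $m$ be large. Modules of level $l\le k$ have dimension $\asymp m^l$, and all others have dimension at least $c_km^{k+1}$. Faithful modules of the double cover have dimension at least $2^{(m-4)/2}$, by Schur's formula.

A *pair* $(S,V)$ is a quasisimple group with a faithful irreducible complex module, up to isomorphism. Call it *$k$-bounded* if either $S=A_m$ and $V$ has level at most $k$, or $S$ is of Lie type of rank at most $k$ over $\mathbb F_{p^f}$ with $f\le k$. Let $E_k$ consist of the dimensions of all other pairs, together with the prime powers $\ell^f$ with $f>k$.

**Lemma 5.1.**

(a) *For every $\varepsilon>0$ there is a $k$ such that $E_k$ has $O(x^\varepsilon)$ elements up to $x$.*

(b) *Omit the covers of $PSL_2(q)$. Then there are $O(n^{2/3})$ pairs of dimension $n$. There are $O(n^{0.55})$ if we also omit the covers of $PSL_3(q)$ and $PSU_3(q)$ with $n\asymp q^3$.*

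*Proof.* Fix a small $\delta$ and then a large $k$. By (D1), only $O(x^{1/k}\log x)$ groups of rank greater than $k$ have a non-trivial character of degree at most $x$. By (D4), the same bound holds for alternating groups with such a character of level greater than $k$, and for double covers. Each of these groups has $O(x^\delta)$ such characters. This is (D3), except for the double covers, where $m=O(\log x)$ and the class number is $e^{O(\sqrt m)}$. Together they give $O(x^{2\delta})$ pairs of dimension at most $x$.

For rank at most $k$ and $f>k$, there are $O(x^{1/k})$ relevant values of $q$. Each gives boundedly many degrees, by (D2). The prime powers in $E_k$ are counted in the same way. This proves (a).

For (b), it remains to count pairs of level or rank at most $k$. Their degrees are values of finitely many non-constant polynomials, so only $O(1)$ groups occur for a given $n$. Each alternating group contributes $O(1)$ pairs. A group with $h\ge4$ contributes $O(n^{1/2+\delta})$, by (D3). Finally, $SL_3(q)$ and $SU_3(q)$ have $O(q)$ characters of degree $\asymp q^2$ and $O(q^2)$ other non-trivial characters, all of degree $\asymp q^3$. ∎

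### 5.1 Groups of Lie type

**Proposition 5.2.** *Fix $k$ and $e_0$. Let $S$ be a simply connected group of Lie type of rank at most $k$ over $\mathbb F_q$, in characteristic $p>3$. If $q$ is sufficiently large, every module $V$ of the form* (a) *or* (b) *in Lemma 4.2 is reducible.*

*Proof.* Let $Z_0\cong\mathbb F_q$ be the root subgroup of the highest root. Its normalizer is a parabolic subgroup $P=LQ$, with unipotent radical $Q$. The corresponding coroot gives a subgroup $D\cong\mathbb F_q^\times$ of the center of $L$. Either $Q=Z_0$, or $Q$ is a Heisenberg group with center $Z_0$. In both cases, an irreducible character of $Q$ that is non-trivial on $Z_0$ vanishes outside $Z_0$.

*If $X$ is an irreducible $S$-module, then $D$ acts on the fixed space $X^Q$ through boundedly many distinct characters.* Indeed, each irreducible $L$-constituent of $X^Q$ lies in the Harish-Chandra series of a cuspidal pair $(L',\sigma)$, with $L'\subset L$ a standard Levi subgroup. The group $D$ acts on that constituent as it acts on $\sigma$. The module $X$ lies in the series of the same pair for $S$. So all these pairs are conjugate under the Weyl group [Ca, Chapter 9], whose order bounds their number. We shall show that $V$ violates this bound.

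For an $S$-module $U$, write $U=\bigoplus_{a\in\mathbb F_q}U_a$ for its decomposition under $Z_0$. Each $U_a$ is $Q$-stable, and we parametrize $D$ so that $t\in D$ maps $U_a$ to $U_{t^2a}$. If $U$ is non-trivial, the set $A(U)=\{a\neq0\mid U_a\ne0\}$ is a non-empty union of square classes.

We have $V\subset U_1\otimes\dots\otimes U_e$, with all $U_i$ non-trivial and irreducible. Let $V'$ be the module $V$ before the traceless condition is imposed. Call $\mathbf a=(a_1,\dots,a_e)$ *admissible* if

- the $a_i\in A(U_i)$ are distinct and $\sum a_i=0$;
- when $e\ge3$, also $a_i+a_j\ne0$ for all $i\neq j$.

Suppose that an admissible $\mathbf a$ exists. The module $V'$ is graded by the multisets of $Z_0$-weights of the tensor factors. Let $V'[\mathbf a]$ be the component of $\mathbf a$. Since the $a_i$ are distinct, the Young symmetrizer defining $V'$ is injective on
$$(U_1)_{a_1}\otimes\dots\otimes(U_e)_{a_e}.$$
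So $V'[\mathbf a]$ contains a copy of this $Q$-module. Its character is constant on $Z_0$ and vanishes elsewhere, so it has non-zero fixed vectors.

The group $D$ permutes the non-zero spaces $V'[t^2\mathbf a]^Q$, with stabilizers of order at most $2e$. Their sum is an induced $D$-module and affords at least $(q-1)/2e$ distinct characters. If $e\ge3$, these spaces consist of traceless tensors, because contractions pair the weight $a$ only with $-a$. If $e=2$, then $V$ has codimension at most one in $V'$. Thus $V^Q$ affords at least $(q-1)/2e-1$ characters of $D$, and $V$ is reducible for large $q$.

For $e\ge3$, admissible tuples exist. Choose $c_i\in A(U_i)$ and put $a_i=c_ix_i^2$. The absolutely irreducible quadric $\sum c_ix_i^2=0$ has $(1+o(1))q^{e-1}$ points. The forbidden points lie on boundedly many hyperplane sections, so there are only $O(q^{e-2})$ of them.

For $e=2$, an admissible pair exists unless $A(U_1)\cap-A(U_2)=\emptyset$. In that case each $A(U_i)$ is a single square class, say that of $c_i$. This forces $S=Sp_{2r}(q)$ with $r\ge1$, since in all other types $P$ is transitive on the non-trivial characters of $Z_0$. A non-trivial irreducible module for $Sp_{2r}(q)$ on which $Z_0$ affords only $(q-1)/2$ non-trivial characters is a Weil module, of dimension $(q^r\pm1)/2$. For $r\ge2$ this is proved in [GMST, Section 2], and for $r=1$ it is read off from the character table.

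Hence $U_1\otimes U_2$ lies in the Weil representation on functions on $Y^r$, where $Y$ is the quadratic plane $c_1x^2+c_2y^2$ [Ge]. The natural action of $SO(Y)$ commutes with $S$. By our assumption $Y$ is anisotropic, so $SO(Y)$ is cyclic of order $q+1$ and acts freely on $Y^r\setminus\{0\}$. Its eigenspaces therefore have dimension at most $q^{2r-1}+1$, and so does every irreducible $S$-constituent. But $\dim V\ge q^{2r}/13$ for large $q$, so $V$ is reducible. ∎

### 5.2 Alternating groups

**Proposition 5.3.** *Fix $k$ and $e_0$, let $m$ be large, and let $V$ be a non-trivial irreducible $A_m$-module of level at most $k$. Then $V$ is not induced from a proper subgroup. If $V$ has the form* (a) *or* (b) *in Lemma 4.2, it is $\Lambda^e$ of the standard module $V_{(m-1,1)}$, with $e\geq2$.*

*Proof.* Suppose $V$ is induced from a maximal subgroup $K$. Its index is at most $m^k$, so $K=A_m\cap(S_j\times S_{m-j})$ with $1\le j\le k$ [DM, Theorem 5.2A]. The $K$-constituents of $V$ are the restrictions of modules $V_\alpha\otimes V_\beta$ with $\beta$ of level at most $k$. These restrictions are irreducible because $\beta$ is not self-conjugate. The modules induced from them are reducible, by the Littlewood–Richardson rule. This is a contradiction.

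For the second assertion, note that an irreducible module with a non-zero vector fixed by $A_{m-j}$ has dimension at most $m^j$. By (D4), the modules $U_i$ or $U$ are $A_m$-modules of level at most $k$; in particular they are real.

In case (a), let the levels be $l_1,l_2\geq1$. Then $\dim V\asymp m^{l_1+l_2}$, but $V$ has a fixed vector for $j=\max(l_1,l_2)$. This is impossible.

In case (b), let $U$ have level $l$. Put $j=le-1$, and let $F$ be the fixed space of $S_{m-j}$ in $U$. By the branching rule, $\dim F$ is bounded and is at least $\binom jl$. This number is at least $e$ if $l\ge2$, and equals $e-1$ if $l=1$. So $\mu$ has at most $\dim F$ rows, unless $l=1$ and $\mu=(1^e)$. The latter is the asserted exception, so assume the former.

Choose a real isometry $\psi$ of $F$ into $F^\perp$. The space $Y=\{u+i\psi(u)\mid u\in F\}$ is totally isotropic, and the bilinear form pairs it perfectly with $F$. Thus $0\ne\mathbb S_\mu Y\subset V$, and some element of $F^{\otimes e}$ defines a non-zero $S_{m-j}$-invariant linear form on $V$. Hence $\dim V\le m^{le-1}$. On the other hand, $V$ contains $\mathbb S_\mu$ of a maximal isotropic subspace of $U$, whose dimension is $\asymp m^{le}$. This is a contradiction. ∎

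## 6. Finite maximal subgroups of the classical groups

**Theorem 6.1.** *There is a set $E$ of integers, with $O_\varepsilon(x^\varepsilon)$ elements up to $x$ for every $\varepsilon>0$, such that for $n\notin E$ the finite maximal subgroups of $G$ are, up to conjugacy, exactly the following.*

1. *For $G=SU(n)$ and $n=\ell^f$ with $\ell$ an odd prime: the Clifford group $M$, with $M/Z\cong\mathbb Z_\ell^{2f}\rtimes Sp_{2f}(\ell)$.*
2. *For $G=SO(n)$: the group $B_n$.*
3. *For $G=SO(n)$: the normalizers of the irreducible subgroups $A_m$ for which $V$ is either the standard module or not an exterior power of it.*
4. *The normalizers $M=N_G(S)$ of the irreducible quasisimple groups $S$ of Lie type with $G=G(S)$, subject to two conditions. The group $M$ must be primitive. It must also normalize no quasisimple group $R$ with $S\subsetneq R\subset G$, where $R$ is either $A_{n+1}$ or of Lie type in the characteristic of $S$.*

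*Proof.* Let $E$ be the set of $n$ for which the statement fails. By Lemma 5.1(a), it suffices to prove the statement for each fixed $k$ and all sufficiently large $n\notin E_k$.

Every pair of dimension $n$ is then $k$-bounded. Its parameter $m$, or its characteristic $p$, tends to infinity with $n$. Also $n\le d(S)^C$, with $C$ depending only on $k$. A Clifford group has $f\le k$, so $\ell$ is large and $G=SU(n)$. It is unique up to conjugacy and has the structure stated in item 1, by the theory of the Weil representation [Ge].

*Necessity.* Apply Lemma 4.1. An imprimitive group $N_G(S)$ is properly contained in the stabilizer of the decomposition, which either has positive dimension or is conjugate to $B_n$. If $V=\Lambda^eV_{(m-1,1)}$ with $2\le e\le k$, then $N_G(A_m)\subset\{\pm1\}\times S_m$ normalizes the image of $\mathfrak{so}(m-1)$. If $M$ normalizes a group $R$ as in item 4, then $M\subsetneq N_G(R)$. So every finite maximal subgroup is on the list.

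*No overgroups of positive dimension.* Let $M$ be on the list. In items 1 and 2, an abelian normal subgroup of $M/Z$ splits $\mathfrak g\otimes\mathbb C$ into inequivalent lines, which $M$ permutes transitively. So $M$ is irreducible on $\mathfrak g$. In items 3 and 4, use Lemma 4.2 together with Proposition 5.3 or 5.2.

*No finite overgroups.* If $M$ is not maximal, Lemma 4.1 now gives a finite maximal subgroup $K\supsetneq M$. We use two further results.

- For large $p$, the Steinberg module is the only non-trivial irreducible module of $p$-power dimension for a quasisimple group of Lie type in characteristic $p$ [MZ, Theorem 1.1]. It is self-dual.
- Let $m>25$ and let $\lambda$ be neither self-conjugate nor rectangular. If a proper quasisimple subgroup of $A_m$ is irreducible on $V_\lambda$, then it is 2-transitive and $V_\lambda$ restricts to the standard module of $A_m$ ([Sa]; see also [KMT, Theorem B]).

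Moreover, a simple group of Lie type of bounded rank has a faithful representation of bounded degree in its own characteristic. So it contains no large alternating group and, by (D1), no group of Lie type in a different large characteristic.

If $M=B_n$, its order $2^{n-1}n!$ exceeds that of every $N_G(R)$. Indeed, the latter order is at most $2(n+1)!$ for alternating $R$, and is polynomially bounded in $n$ for Lie type. So $K$ does not exist.

If $M$ is a Clifford group, then $K=N_G(R)$ with $R$ not self-dual on $V$. Hence $R$ is of Lie type. Its simple quotient contains $Sp_{2f}(\ell)$, because outer automorphism groups of simple groups are solvable. So $R$ has characteristic $\ell$, and $V$ is its Steinberg module, a contradiction.

Finally let $M=N_G(S)$. Since $M$ is primitive, $K$ is not conjugate to $B_n$. If $K$ is a Clifford group, then $S$ is of Lie type and $S/Z(S)$ embeds in $Sp_{2f}(\ell)$. So $S$ has characteristic $\ell$, and the Steinberg module again gives a contradiction.

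Thus $K=N_G(R)$ with $S\subsetneq R$. If $R$ is of Lie type, then so is $S$, in the same characteristic. If $R$ is alternating, then $R=A_{n+1}$ and $S$ is 2-transitive. In that case $S$ is of Lie type, since a large alternating group has only its natural 2-transitive action. Both possibilities are excluded by item 4. ∎

For the explicit list we recall the characters of $SL_2(q)$, for $q>11$.

- The non-trivial degrees are $q$, $q\pm1$ and, for odd $q$, $(q\pm1)/2$.
- Each degree $(q\pm1)/2$ occurs twice, and a diagonal automorphism exchanges the two characters. They are non-real for $q\equiv3\pmod4$.
- All other characters are real, and a real character is symplectic exactly when it is non-trivial on the center.
- The Borel subgroups are the only proper subgroups of index at most $q+1$.

An orthogonal representation of degree $n=q\pm1$, with $q$ odd, extends to an orthogonal representation of $PGL_2(q)$. The eigenvalues of a generator of the split torus are the $(q-1)$-th roots of unity, each once, and possibly one further pair of mutually inverse numbers. This element therefore has determinant $-1$. Hence
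$$N_{O(n)}(PSL_2(q))\not\subset SO(n).\tag{2}$$

**Theorem 6.2.** *For all $n$ outside a set with $O(\sqrt x)$ elements up to $x$, the finite maximal subgroups $M$ of $G$ are exactly those in Table 1.*

| $G$ | $n$ | subgroup | conjugacy classes |
|---|---|---|---|
| $SU(n)$ | $p$ | $M/Z=\mathbb Z_p^2\rtimes SL_2(p)$ | 1 |
| $SU(n)$ | $(p\pm1)/2$, $p\equiv3\bmod4$ | $M/Z=PSL_2(p)$ | 1 |
| $SO(n)$ | any | $M=B_n$ | 1 |
| $SO(n)$ | any | $M=SO(n)\cap(\{\pm1\}\times S_{n+1})$ | 1 |
| $SO(n)$ | $(p+1)/2$, $p\equiv1\bmod4$ | $M=PSL_2(p)$ | 1 |
| $SO(n)$ | $p\pm1$ | $M/Z=PSL_2(p)$ | one for each irreducible character of $PSL_2(p)$ of degree $n$ |
| $Sp(n)$ | $(p-1)/2$, $p\equiv1\bmod4$ | $M/Z=PSL_2(p)$ | 1 |
| $Sp(n)$ | $p\pm1$ | $M/Z=PGL_2(p)$ | one for each faithful irreducible character of $SL_2(p)$ of degree $n$ |

*Table 1: Finite maximal subgroups of the classical groups ($p$ prime).*

*Proof.* Discard $E$, finitely many small $n$, and the proper prime powers. Discard also the dimensions of all pairs except the standard modules of alternating groups and the modules of $SL_2(p)$. This removes $O(\sqrt x)$ integers up to $x$. Indeed, by Lemma 5.1(a) only $k$-bounded pairs need to be counted, for one fixed $k$. The discarded ones have dimension at least $cm^2$ or $cp^2$, with boundedly many degrees for each $m$ or $p$.

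It remains to check item 4 of Theorem 6.1 for $SL_2(p)$. Imprimitivity would require $n=p+1$ and a decomposition into $\tau$-stable lines. Then $V$ would be induced from a $\{\pm1\}$-valued character of a Borel subgroup, and such modules are reducible.

The only possible overgroup $R$ is $A_{n+1}$, acted on 2-transitively, and this requires $n=p$. In that case $M\subset\{\pm1\}\times PGL_2(p)$ does normalize $A_{p+1}$, so it is excluded.

Conjugacy classes of the subgroups $S$ in $U(n)$, $O(n)$ or $Sp(n)$ correspond to $\mathrm{Aut}(S)$-orbits of characters. The normalizer in that group induces the stabilizer of the character. Together with (2), this gives the last two columns. ∎

**Remark 6.3.** Theorem 6.1 falls short of a complete list in two ways. It says nothing about $n\in E$, where groups of large rank over small fields occur. Also, the conditions in item 4 are criteria in finite group theory, not a table. Complex imprimitive modules are analysed in [HHM], and the possible pairs $(S,R)$ of Lie type are restricted by Seitz [Se]. We do not determine all the irreducible restrictions that occur.

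## 7. The number of maximal subgroups

For an integer $q$, put $\kappa(q)=1/f$ if $q=p^f$ with $p$ an odd prime, $\kappa(q)=2/f$ if $q=2^f$, and $\kappa(q)=0$ otherwise.

**Theorem 7.1.** *For all $n$,*
$$\begin{aligned}
\mathcal N(SU(n))&=\tfrac n2+O(n^{2/3}),\\
\mathcal N(SO(n))&=\tfrac n2+\tfrac n4\bigl(\kappa(n-1)+\kappa(n+1)\bigr)+O(n^{2/3}),\\
\mathcal N(Sp(n))&=\tfrac n4+\tfrac n4\bigl(\kappa(n-1)+\kappa(n+1)\bigr)+O(n^{2/3})\qquad(n\text{ even}).
\end{aligned}$$
*The exponent is optimal: $\mathcal N(SU(n))\ge n/2+cn^{2/3}$ for some $c>0$ and infinitely many $n$.*

Since Theorem 6.1 omits some dimensions, we need a different maximality criterion. We shall use fields of character values. Consider two families of irreducible characters $\chi$:

(A) the characters of $SL_2(q)$ of degree $n=q\pm1$;

(B) the characters of $SL_3(q)$ of degree $n=(q-1)^2(q+1)$, for primes $q\equiv2\pmod3$.

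They are parametrized by characters $\theta$ of a cyclic torus, of order $q\mp1$ or $q^2+q+1$, modulo a group of order 2 or 3. Call $\chi$ *wide* if $[\mathbb Q(\chi):\mathbb Q]>n^{0.6}$. If $\theta$ has order $t$, this degree is at least $\phi(t)/3$, where $\phi$ is Euler's function. The order of the torus has $n^{o(1)}$ divisors, so all but $O(n^{0.61})$ characters in either family are wide.

**Lemma 7.2.** *Let $S$ be the image of a wide representation in family* (A) *or* (B), *and let $G=G(S)$. For large $q$, the group $M=N_G(S)$ is maximal.*

*Proof.* The group $M$ is primitive. In (A), an invariant decomposition would consist of $q+1$ real lines, and $\chi$ would be rational. In (B), every proper subgroup of index at most $n$ lies in a parabolic subgroup of index $q^2+q+1$, and this number does not divide $n$.

By (D1), $n<d(S)^2/3$. So Lemma 4.2 excludes overgroups of positive dimension. Suppose $K\supsetneq M$ is a finite maximal subgroup. By primitivity it is not conjugate to $B_n$.

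Nor is $K$ a Clifford group. In (B), $n$ is not a prime power. In (A), we would have $\ell=2$. For $g$ in a Clifford group, $|\mathrm{tr}\,g|^2$ is the trace of conjugation by $g$ on $\mathrm{End}\,V$. This is the sum of a linear character over a subgroup of $N/Z$, hence $0$ or a power of 2. The real character $\chi$ would then take values in $\mathbb Q(\sqrt2)$.

So $K=N_G(R)$ with $S\subsetneq R$. The character of $R$ on $V$ has more than $n^{0.6}$ Galois conjugates, all of degree $n$. By Lemma 5.1(b), $R/Z(R)$ is either $PSL_2(q')$ with $q'\le 2n+1$, or $PSL_3(q')$ or $PSU_3(q')$ with $q'^3\asymp n$.

In (A), Dickson's list of subgroups excludes $PSL_2(q')$, since $q'<q^2$. The other two groups have order $\asymp n^{8/3}$, whereas $|S|\asymp n^3$.

In (B), Dickson's list again excludes $PSL_2(q')$. In the other two cases, (D1) forces $q'$ to be a power of $q$, so $q'=q$. But then $|R/Z(R)|\le|S|$, a contradiction. ∎

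*Proof of Theorem 7.1.* By [AFG, Sections 7–8], the maximal subgroups of positive dimension fall into three families.

- The normalizers of the two-block subalgebras give $\lfloor n/2\rfloor$, $\lfloor n/2\rfloor$ and $\lfloor n/4\rfloor$ classes in the three respective cases.
- The normalizers of subalgebras with equal blocks, and of $\mathfrak u(n/2)$, give $n^{o(1)}$ classes.
- The normalizers of irreducible semisimple subalgebras give $n^{o(1)}$ classes. This follows from [GLM, Theorem 4], which bounds by $O(n^\varepsilon)$ the number of compact semisimple groups with a faithful irreducible representation of dimension $n$, counted with the representation.

Among the finite maximal subgroups, $B_n$ and the Clifford groups give $O(1)$ classes. Each pair $(S,V)$ gives at most two. By Lemma 5.1(b), everything outside family (A) therefore contributes $O(n^{2/3})$. Family (A) is real, so it does not contribute to $SU(n)$.

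Let $q=p^f=n\pm1$. For odd $q$, family (A) has $q/4+O(1)$ orthogonal and $q/4+O(1)$ symplectic characters of degree $n$. For even $q$ it has $q/2+O(1)$, all orthogonal. Diagonal automorphisms fix these characters, and only $O(\sqrt q)$ of them are fixed by a non-trivial field automorphism. So all other $\mathrm{Aut}(S)$-orbits have length $f$.

Each orbit gives exactly one $G$-class. For $SO(n)$ this follows from (2) when $q$ is odd, and from the fact that $n$ is odd when $q$ is even. By Lemma 7.2, all but $O(n^{0.61})$ of these classes have maximal normalizers. The contribution of $q$ is thus $n\kappa(q)/4+O(n^{0.61})$, which proves the three formulas.

Finally, family (B) has $(q^2+q)/3$ members, and almost all of them are wide. None is real, since $\theta^{-1}\notin\{\theta,\theta^q,\theta^{q^2}\}$. The $\mathrm{Aut}(S)$-orbits have length at most 2. Lemma 7.2 therefore provides $\gg q^2\asymp n^{2/3}$ classes of finite maximal subgroups of $SU(n)$. ∎

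**Corollary 7.3.** *A compact classical group of rank $r$ has at most $2r+O(r^{2/3})$ conjugacy classes of maximal subgroups. The constant $2$ is optimal if and only if there are infinitely many twin primes.*

*Proof.* For large $q$, we have $\kappa(q)=1$ if $q$ is prime, and $\kappa(q)\le1/2$ otherwise. By Theorem 7.1, $\mathcal N(G)/r$ is therefore at most $7/4+o(1)$ unless $G=SO(n)$ with $n-1$ and $n+1$ both prime. In that case it is $2+O(r^{-1/3})$. ∎
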